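# Nearly Gaussian number distributions and saturation of the Hartley entropy in many-body localized chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the disordered Heisenberg chain suggest that the number entropy and the truncated Hartley number entropy grow as $\ln\ln t$ without bound. We prove that this cannot happen in a chain with a sufficiently narrow logarithmic light cone. Under this one hypothesis, the probability that $n$ particles have crossed a cut is at most $\exp(-n^{2-\eta})$ for large $n$, uniformly in time, system size and initial product state. Here $\eta\to0$ as the cone narrows. A lower bound $\exp(-Cn^2\ln n)$, valid at any disorder, shows that the exponent 2 cannot be exceeded. The maximal Hartley entropy at cutoff $p_c$ is therefore $[\frac12+O(\eta)]\ln\ln(1/p_c)$. For uniform couplings the light cone remains an assumption. For box-distributed couplings it follows at strong disorder from limited level attraction. For an interacting chain with weak links the result is unconditional, with coefficient exactly $\frac12$.

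## I. Introduction

Whether Anderson localization [1] survives interactions at finite particle density [2] is still unsettled, even in one dimension. Building on Imbrie's work [3], two recent papers prove many-body localization (MBL) in chains with random fields and random couplings [4,5]. For regularly distributed couplings, both assume limited level attraction (LLA), an unproved bound on small level spacings. For the XXZ chain with uniform couplings, a logarithmic light cone has been proved in fixed energy intervals at the bottom of the spectrum [6].

A prominent objection to MBL concerns the probability $p(n,t)$ that the particle number in one half of the chain has changed by $n$ after a quench. Kiefer-Emmanouilidis, Unanyan, Fleischhauer and Sirker [7,8] studied the number entropy and the truncated Hartley entropy,

$$
S_N=-\sum_n p(n,t)\ln p(n,t),\qquad S_H=\ln\#\{n:\ p(n,t)>p_c\}.
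$$

(We set $S_H=0$ if the set is empty.) They found that both grow as $\ln\ln t$, up to a time exponential in the system size. They concluded that the tail of $p(n,t)$ keeps advancing at every finite disorder. Later work found that the saturation value of $S_H$ exceeds $\ln3$ and grows logarithmically with the system size [9,10]. This interpretation has been contested using numerics, resonance models and l-bit circuits [11–13].

This paper determines how far the tail can advance. We assume only that signals need an exponentially long time, with a large enough rate, to cross a finite chain. We show that $S_N$ is then bounded. Our main result is the two-sided estimate

$$
e^{-Cn^2\ln n}\ \le\ \sup_{L,t}\,p(n,t)\ \le\ e^{-n^{2-\eta}}\qquad(n\text{ large}),\tag{1}
$$

stated here for uniform couplings and a Néel or random product state.

The upper bound goes beyond what quasi-local integrals of motion provide. These give bounded transport, as shown for the energy in Ref. [5]. However, they permit a term of range $2n$ and strength $e^{-cn}$ to move $n$ particles across the cut. They therefore give only an exponential tail, which is the form that Ref. [9] expected in a localized phase. We obtain Eq. (1) by proving that all eigenvectors decay in the *number of hops* between configurations. Moving $n$ particles takes of order $n^2$ hops.

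The idea that slow transport forces localization is due to Germinet and Klein for a single particle [14]. We also adapt the two-volume resonance argument of Refs. [15,16] and the factorization of the time evolution of Ref. [17].

Section II introduces the model and two tools. Section III bounds the number entropy. Section IV proves Eq. (1) and derives the Hartley entropy, and Sec. V concludes. The appendices treat the light-cone hypothesis and the infinite-time average of $p(n,t)$.

## II. Model and Methods

### A. Model and hypothesis

On an interval $I$ with open boundaries we consider the t-V model

$$
H_I=-\sum_{j,j+1\in I}J_j\big(c_j^\dagger c_{j+1}+\mathrm{h.c.}+Vn_jn_{j+1}\big)-\sum_{j\in I}D_jn_j .
$$

The $D_j$ are independent and uniform in $[-D/2,D/2]$. The $J_j\in(0,1]$ are independent, identically distributed and independent of the $D_j$. We work in the spin representation. Each bond term is then a combination of three products of single-site operators of norm one, with total weight at most $g=2+|V|$.

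Let $\Lambda_L=\{-L+1,\dots,L\}$, $H_L=H_{\Lambda_L}$ and $N=\sum_{j\le0}n_j$. Initial states $\Psi_0$ have a definite value $N_0$ of $N$, and $p(n,t)$ is the probability of finding $N=N_0+n$. Constants $C$ may depend on the model and on the parameter $a$ below. Unless stated otherwise, they do not depend on lengths, times or the sample.

Call a segment $I$ of $\ell\ge2$ sites **$a$-slow** if

$$
\big\|[e^{itH_I}Ae^{-itH_I},A']\big\|\le e^{-a\ell}\qquad\text{for }|t|\le e^{a\ell},
$$

for all operators $A$ on its first site and $A'$ on its last site of norm at most one.

**Hypothesis LC($a$).** A segment of $\ell$ sites fails to be $a$-slow with probability at most $C\ell^{-a}$.

This hypothesis concerns finite chains at finite times. It makes no reference to level statistics or integrals of motion. Three choices of couplings are of particular interest.

* **Uniform couplings**, $J_j=1$. For $V=2$ this is the model of Ref. [8]. We assume LC($a$). It is a precise, and stronger, form of the observation made there that finite-size effects set in at exponentially long times.
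* **Box couplings**, $J_j$ uniform in $[0,1]$. At large $D$, LLA implies LC($a$) with $a\propto\ln D$ (App. A).
* **Weak links**, $\mathbb P(J_j<e^{-s})=(\ln s)^2/s$ for large $s$. Then LC($a$) holds for all $a$, $D>0$ and $V$ (App. A).

### B. Factorization and disorder averaging

**Lemma 1.** Cut $I$ into consecutive pieces, and let $H_0$ be the sum of their Hamiltonians. Number the cut bonds from the left, and let $v_o$ and $v_e$ be the sums of the odd and even ones. Suppose that the $k$ interior pieces have $\ell$ sites each and are $a$-slow. Then, for $|t|\le e^{a\ell}$,

$$
\big\|e^{-itH_I}-e^{-it(H_0+v_o)}e^{itH_0}e^{-it(H_0+v_e)}\big\|\le\tfrac12kg^2t^2e^{-a\ell}.
$$

*Proof.* Use the interaction picture of $H_0$. Two distinct cut bonds commute at all times unless they border the same interior piece. Hence $\|[v_o(s),v_e(s')]\|\le kg^2e^{-a\ell}$ for $s,s'$ between $0$ and $t$. Let $u_o$ and $u_e$ be the propagators generated by $v_o(t)$ and $v_e(t)$. Then

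$$
i\partial_t(u_ou_e)=(v_o+v_e)u_ou_e+[u_o,v_e]u_e ,
$$

and $\|[u_o(t),v_e(t)]\|\le kg^2|t|e^{-a\ell}$. Duhamel's formula gives the claim. ∎

**Lemma 2.** Let $X=\sum_jw_jn_j\neq0$, and let $F\ge0$ be a measurable function of the Hamiltonian. Then

$$
\mathbb E\,F(H_I)\le\frac{\sum_j|w_j|}{D}\ \sup_{H_I}\int_{\mathbb R}F(H_I+\lambda X)\,d\lambda .
$$

*Proof.* Fix the couplings, and sweep the cube of potentials by lines parallel to $w$. They enter through one face for each $w_j\ne0$. This face has area $D^{|I|-1}$, and the Jacobian of the parametrization is $|w_j|$. ∎

## III. Number entropy

**Theorem 1.** If LC($a$) holds with $a\ge8$, then

$$
\mathbb E\sup_{L,t}\|N(t)-N\|^2<\infty,\qquad \mathbb E\sup_{L,t,\Psi_0}S_N<\infty .
$$

As in Ref. [18], we construct a conserved quantity by time averaging. On $\Lambda_\ell$, let

$$
Q_\ell=\sum_EP_ENP_E,\qquad \Delta_\ell=Q_\ell-N,
$$

where $P_E$ are the spectral projectors of $H_\ell$. Since $0\le N,Q_\ell\le\ell$, we have $\|\Delta_\ell\|\le\ell$. We will show that $\Delta_\ell$ converges.

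### A. Relaxation in a finite chain

Order the eigenvalues $E_\alpha$ of $H_\ell$ increasingly, and define

$$
R_\ell=\sum_{E_\alpha<E_\beta}\frac{|N_{\alpha\beta}|^2}{E_\beta-E_\alpha}.
$$

This sum can be bounded without knowing the level spacings. Let $e_k(\lambda)$ be the sum of the $k$ lowest eigenvalues of $H_\ell+\lambda N$. It is the minimum of $\operatorname{tr}P(H_\ell+\lambda N)$ over projectors $P$ of rank $k$. It is thus concave, with slope in $[0,k\ell]$. Wherever $E_k<E_{k+1}$, second-order perturbation theory gives

$$
-e_k''=2\sum_{\alpha\le k<\beta}\frac{|N_{\alpha\beta}|^2}{E_\beta-E_\alpha}.
$$

By concavity, the integral of this expression over such $\lambda$ is at most $k\ell$. Every term of $R_\ell$ occurs for at least one $k<4^\ell$. Lemma 2 therefore yields

$$
\mathbb E R_\ell\le \ell^2\,16^\ell/(4D).\tag{2}
$$

The average of $e^{i\omega t}$ over $[0,T]$ has squared modulus at most $2/(T|\omega|)$. Bounding the operator norm by the Hilbert–Schmidt norm, we obtain

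$$
\Big\|\frac1T\int_0^TN(t)\,dt-Q_\ell\Big\|\le2\sqrt{R_\ell/T}.\tag{3}
$$

### B. Thermodynamic limit

Let $\ell_*\ge2$ be the smallest integer such that, for all $\ell\ge\ell_*$, both halves of $\Lambda_\ell$ are $a$-slow and $R_\ell\le e^{3\ell}$. Since $16<e^3$, Eq. (2) and LC($a$) give $\mathbb P(\ell_*>\ell)\le C\ell^{1-a}$.

For $L>\ell\ge\ell_*$, apply Lemma 1 to $\Lambda_L$ with the two halves of $\Lambda_\ell$ as interior pieces. The only even bond is the central one. Hence

$$
\big\|e^{-itH_L}-Y(t)e^{-itH_\ell}\big\|\le g^2t^2e^{-a\ell},\qquad |t|\le e^{a\ell},\tag{4}
$$

where the unitary $Y(t)$ does not involve the central bond and so commutes with $N$.

It follows that the operators $N(t)-N$ in $\Lambda_\ell$ and $\Lambda_{\ell+1}$ differ by at most $2(\ell+1)g^2t^2e^{-a\ell}$. Average up to $T=e^{2a\ell/5}$ and use Eq. (3) in both chains. This gives $\|\Delta_{\ell+1}-\Delta_\ell\|\le Ce^{-\mu\ell}$ with $\mu=a/5-3/2>0$. Summing,

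$$
\|\Delta_L-\Delta_\ell\|\le Ce^{-\mu\ell}\qquad(L\ge\ell\ge\ell_*).\tag{5}
$$

In particular, $\|\Delta_L\|\le\ell_*+C$ for every $L$. Because $N+\Delta_L$ is conserved, $\|N(t)-N\|\le2(\ell_*+C)$.

The second moment of $p(n,t)$ is thus at most $v=4(\ell_*+C)^2$. An integer-valued distribution with this second moment has entropy at most $\frac12\ln[2\pi e(v+\frac1{12})]$. This proves Theorem 1. ∎

## IV. Hartley number entropy and number distribution

A bounded second moment says little about the small probabilities that determine $S_H$. These are controlled by the next two theorems.

**Theorem 2.** For every $\eta\in(0,1)$ there is an $a(\eta)$, independent of the model parameters, with the following property. If LC($a$) holds with $a\ge a(\eta)$, there is a random $n_0$ with $\mathbb En_0<\infty$ such that

$$
\sup_{L,t,\Psi_0}\ \sum_{|n'|\ge n}p(n',t)\le\exp(-n^{2-\eta})\qquad\text{for all }n\ge n_0 .
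$$

For large $a$ one can take $\eta=O(1/\ln a)$.

**Theorem 3.** Let $K,n\ge1$ be integers and $L\ge Kn$. Start from an occupation-number state with at least $n$ particles in $\{1,\dots,Kn\}$ and at least $n$ holes in $\{-Kn+1,\dots,0\}$. Then, for every sample and every $T>0$,

$$
\frac1T\int_0^T\ln\frac1{p(n,t)}\,dt\le C\Big[n^2\ln(2n)+n\sum_{|j|<Kn}|\ln J_j|\Big],
$$

where $C$ depends only on $D,V,K,T$. No light cone is assumed.

### A. Decay in configuration space

For configurations $\sigma,\tau\in\{0,1\}^I$, define

$$
N_x(\sigma)=\sum_{j\in I,\ j\le x}\sigma_j,\qquad d(\sigma,\tau)=\sum_{x\in I}|N_x(\sigma)-N_x(\tau)|.
$$

This metric is at most $|I|^2$, and $H_I$ connects only configurations with $d\le1$. If $I$ is cut into blocks and $\sigma,\tau$ have equal particle numbers in each block, then $d$ is the sum of the distances within the blocks.

Call an interval with $|I|\le\ell$ **$\ell$-nonresonant** if the following holds for every integer $b\ge0$. Whenever $d(\sigma,\tau)>2b$, the restrictions of $H_I$ to the balls of radius $b$ around $\sigma$ and $\tau$ have spectra at least $e^{-4\ell}$ apart.

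**Lemma 3.** This property fails with probability at most $2\ell^4e^{-\ell}/D$.

*Proof.* Fix $b,\sigma,\tau$, and set

$$
X=\sum_x\operatorname{sgn}[N_x(\tau)-N_x(\sigma)]\,N_x=\sum_jw_jn_j .
$$

Then $\sum_j|w_j|\le\ell^2$. The function $X$ is 1-Lipschitz for $d$, and $X(\tau)-X(\sigma)\ge2b+1$. Its values on the ball around $\tau$ thus exceed those on the ball around $\sigma$ by at least one.

By the min-max principle, the difference between an ordered eigenvalue of one ball and one of the other changes monotonically under $H_I\to H_I+\lambda X$, at rate at least one. By Lemma 2, its modulus is below $e^{-4\ell}$ with probability at most $2\ell^2e^{-4\ell}/D$. Now sum over at most $\ell^2$ radii, $4^\ell$ pairs of configurations and $4^\ell$ pairs of eigenvalues. ∎

The next lemma turns a finite-time estimate of limited accuracy into decay of every eigenvector at all distances.

**Lemma 4.** Let $\ell$ be sufficiently large, depending on $D$ and $V$, and let $I$ be $\ell$-nonresonant. Suppose that, for an integer $b\ge1$,

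$$
|\langle\sigma|e^{-itH_I}|\tau\rangle|\le e^{-15\ell}\qquad\text{if }d(\sigma,\tau)\ge b,\quad0\le t\le e^{7\ell}.\tag{6}
$$

Then every normalized eigenvector $\psi$ of $H_I$ has a center $\sigma_\psi$ such that

$$
|\psi(\tau)|\le\exp\big[2\ell-\ell\,d(\sigma_\psi,\tau)/b\big]\qquad\text{for all }\tau.\tag{7}
$$

*Proof.* Let $E$ be the eigenvalue, $h=H_I-E$, $T=e^{7\ell}$ and

$$
G=i\int_0^T(1-t/T)\,e^{-ith}\,dt .
$$

Integration by parts gives $1-Gh=T^{-1}\int_0^Te^{-ith}dt$. Hence $\|(1-Gh)h\|\le2/T$.

Obtain $\tilde G$ from $G$ by deleting all entries with $d\ge b$. By Eq. (6), $\|G-\tilde G\|\le2^\ell e^{-8\ell}$. Put $F=1-\tilde Gh$. This operator has entries only for $d\le b$, and it satisfies $F\psi=\psi$ exactly. Since $\|h\|\le(2g+D)\ell$, for large $\ell$ we have

$$
\|Fh\|\le2e^{-7\ell}+2^\ell e^{-8\ell}\|h\|^2\le3e^{-7\ell}.
$$

The vector $\varphi_\tau=F^\dagger|\tau\rangle$ is supported in the ball of radius $b$ around $\tau$. It obeys

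$$
\psi(\tau)=\langle\varphi_\tau|\psi\rangle,\qquad\|h\varphi_\tau\|\le3e^{-7\ell}.
$$

Call $\tau$ active if $\|\varphi_\tau\|\ge e^{-2\ell}$. In that case, $H_I$ restricted to the ball has an eigenvalue within $3e^{-5\ell}$ of $E$. Since $6e^{-5\ell}<e^{-4\ell}$, nonresonance forces any two active configurations to lie within distance $2b$.

Let $\sigma_\psi$ maximize $|\psi|$. It is active, because $\|\varphi_{\sigma_\psi}\|\ge|\psi(\sigma_\psi)|\ge2^{-\ell/2}$. Every $\tau$ with $d(\sigma_\psi,\tau)>2b$ is therefore inactive, and Cauchy–Schwarz gives

$$
|\psi(\tau)|\le e^{-2\ell}2^{\ell/2}\max_{d(\tau,\tau')\le b}|\psi(\tau')|\le e^{-\ell}\max_{d(\tau,\tau')\le b}|\psi(\tau')| .
$$

This inequality can be iterated $\lceil d(\sigma_\psi,\tau)/b-2\rceil$ times, which proves Eq. (7). For $d\le2b$ the bound is trivial. ∎

### B. Induction over length scales

Fix a large $r$, and put $M=\lfloor a/60\rfloor\ge2$. Let $\mathcal P(\ell,b)$ be the statement that Eq. (7) holds for all normalized eigenvectors of all intervals $I\subseteq\Lambda_r$ with $|I|\le\ell$. Summing over an eigenbasis and using the triangle inequality, $\mathcal P(\ell,b)$ implies

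$$
\sup_t|\langle\sigma|e^{-itH_I}|\tau\rangle|\le\exp[5\ell-\ell\,d(\sigma,\tau)/b].\tag{8}
$$

Define

$$
\ell_0=2\lceil r^{4/a}\rceil,\qquad\ell_j=M^j\ell_0,\qquad b_j=(48M)^j\ell_0^2,
$$

and let $k$ be the first index with $\ell_k\ge2r$. Call $r$ *good* if, for every $j\le k$,

* all segments of $\ell_j/2$ sites in $\Lambda_r$ are $a$-slow, and
* all intervals of at most $\ell_j$ sites in $\Lambda_r$ are $\ell_j$-nonresonant.

By LC($a$) and Lemma 3, $r$ fails to be good with probability at most

$$
C\sum_j\big(r\ell_j^{-a}+r^2\ell_j^4e^{-\ell_j}\big)\le Cr^{-3}.
$$

For good $r$ we prove $\mathcal P(\ell_j,b_j)$ by induction. The case $j=0$ is trivial because $d\le\ell_0^2$.

Assume $\mathcal P(\ell,b)$ at one scale, and let $|I|\le\ell'=M\ell$. Cut $I$ into at most $2M$ pieces of $\ell/2$ sites, the last possibly shorter, and apply Lemma 1. Each of the three factors is a tensor product of at most $2M$ propagators on blocks of at most $\ell$ sites. It conserves the particle number of each block. By Eq. (8), its entries are thus at most $\exp(10\ell'-\ell d/b)$.

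Multiply the three factors, summing over at most $4^{\ell'}$ pairs of intermediate configurations. Since $a\ell/2\ge30\ell'$, we find for $0\le t\le e^{7\ell'}$

$$
|\langle\sigma|e^{-itH_I}|\tau\rangle|\le\exp[32\ell'-\ell\,d(\sigma,\tau)/b]+Mg^2e^{-16\ell'}.
$$

If $d\ge48Mb$, this is at most $(1+Mg^2)e^{-16\ell'}\le e^{-15\ell'}$. Lemma 4 gives $\mathcal P(\ell',48Mb)$ and completes the induction.

At the last scale, $\ell_k\le2Mr$ and $b_k/\ell_k=48^k\ell_0\le192\,r^\kappa$, where

$$
\kappa=\frac4a+\frac{\ln48}{\ln M}.
$$

Consequently there is a random $r_0\ge\ell_*$, with $\mathbb P(r_0>r)\le Cr^{-2}$, such that for all $r\ge r_0$ every normalized eigenvector of every interval in $\Lambda_r$ satisfies

$$
|\psi(\tau)|\le\exp\Big[4Mr-\frac{d(\sigma_\psi,\tau)}{192\,r^{\kappa}}\Big].\tag{9}
$$

### C. Upper bound on the tail

We now prove Theorem 2. Take $a$ so large that $2\kappa\le\eta$; then also $\mu\ge1$. Fix $r\ge r_0$ and any $L$, and set $r'=\min(L,r)$.

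The difference $N_x(\sigma)-N_x(\tau)$ changes by at most one from site to site. Therefore

$$
|N(\sigma)-N(\tau)|\ge m\quad\Longrightarrow\quad d(\sigma,\tau)\ge m+(m-1)+\dots+1\ge m^2/2 .
$$

Choose $m=\lceil Cr^{(1+\kappa)/2}\rceil$ with $C$ large. By Eq. (9), every normalized eigenvector of $H_{r'}$ then obeys

$$
\|\mathbf 1(|N-N(\sigma_\psi)|\ge m)\,\psi\|\le e^{-3r},
$$

where $\mathbf 1(\cdot)$ denotes a spectral projector.

Take a joint eigenbasis of $H_{r'}$ and $Q_{r'}$. The eigenvalue of $Q_{r'}$ on $\psi$ is $\langle\psi|N|\psi\rangle$, which lies within $m+1$ of $N(\sigma_\psi)$. Put $u=2m+1$ and $Q'=N+\Delta_{r'}$. Summing squared norms over at most $4^r$ eigenvectors gives, for all real $s$,

$$
\|\mathbf 1(N\ge s+u)\,\mathbf 1(Q'\le s)\|\le e^{-r},\qquad
\|\mathbf 1(Q'\ge s+u)\,\mathbf 1(N\le s)\|\le e^{-r}.\tag{10}
$$

These bounds remain valid on $\Lambda_L$. The number of particles to the left of $\Lambda_{r'}$ commutes with $N$ and $Q'$ and shifts both equally.

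On $\Lambda_L$ the operator $N+\Delta_L$ is conserved. Equation (5) thus gives $\|Q'(t)-Q'\|\le Ce^{-r}$ at all times. The Davis–Kahan inequality [19] states that $\|\mathbf 1(A\ge s+1)\mathbf 1(A'\le s)\|\le\|A-A'\|$ for Hermitian $A,A'$. Hence

$$
\|\mathbf 1(Q'\ge s+1)\,e^{-itH_L}\,\mathbf 1(Q'\le s)\|\le Ce^{-r}.
$$

Set $s=N_0+u$ and use Eq. (10) on both sides of the propagator. We obtain

$$
\|\mathbf 1(N\ge N_0+2u+1)\,e^{-itH_L}\,\mathbf 1(N\le N_0)\|\le Ce^{-r}.
$$

This holds for all $N_0$ and $t$, so taking adjoints also bounds the opposite tail.

The probability of a change by at least $n$ is therefore at most $Ce^{-2r}$ whenever $r\ge r_0$ and $n\ge C'r^{(1+\kappa)/2}$. Choose the largest such $r$. Since $2/(1+\kappa)>2-\eta$, Theorem 2 follows with $n_0=Cr_0$. ∎

### D. Lower bound on the tail

To prove Theorem 3, we find the first nonzero Taylor coefficient of $p(n,t)$ and then use analyticity.

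Let $\sigma$ be the initial configuration and $\Pi=\mathbf 1(N=N_0+n)$. Every configuration in the range of $\Pi$ has $N_x\ge N_0+n+\min(x,0)$. The one closest to $\sigma$ is therefore $\tau$, given by

$$
N_x(\tau)=\max\{N_x(\sigma),\ N_0+n+\min(x,0)\}.
$$

The differences $N_x(\tau)-N_x(\sigma)$ lie in $[0,n]$. By the assumption on $\sigma$, they vanish for $|x|\ge Kn$. Hence $d:=d(\sigma,\tau)\le2Kn^2$, and $\Pi H_L^k|\sigma\rangle=0$ for $k<d$.

Moving the particles to the left one after another reaches $\tau$ in $d$ hops and uses each bond at most $n$ times. All paths of $d$ hops contribute to $\langle\tau|H_L^d|\sigma\rangle$ with the same sign. Thus

$$
p(n,t)=\Gamma^2t^{2d}+O(t^{2d+1}),\qquad\Gamma\ge\frac1{d!}\prod_{|j|<Kn}J_j^{\,n}.\tag{11}
$$

Next, write $H_L$ as a sum of two-site terms of norm at most $g+D$. Only the central term fails to commute with $\Pi$. A nested commutator with $\Pi$ vanishes unless it starts with that term and each later term overlaps an earlier one. At order $k$ this leaves at most $(k+1)!$ sequences, so

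$$
\|\operatorname{ad}_{H_L}^k\Pi\|\le(2g+2D)^k(k+1)! .
$$

The entire function $f(z)=\langle\sigma|e^{izH_L}\Pi e^{-izH_L}|\sigma\rangle$ equals $p(n,z)$ for real $z$. In the strip $|\operatorname{Im}z|\le\rho=1/(4g+4D)$ it is bounded by $\sum_k(k+1)2^{-k}=4$.

Map the strip to the unit disc by $\zeta=\tanh(\pi z/4\rho)$. By the Schwarz lemma, $\phi(\zeta)=f/(4\zeta^{2d})$ is analytic and bounded by one, and $\phi(0)=\Gamma^2(4\rho/\pi)^{2d}/4$. For any such function and $0<\zeta_T<1$,

$$
\int_0^{\zeta_T}\ln\frac1{|\phi(\zeta)|}\,d\zeta\le C(\zeta_T)\ln\frac1{|\phi(0)|}.\tag{12}
$$

To see this, factor out the Blaschke factors of the zeros with $|\zeta_0|\le(1+\zeta_T)/2$. Each contributes a bounded amount to the integral and at least $\ln[2/(1+\zeta_T)]$ to $\ln(1/|\phi(0)|)$. Minus the logarithm of the modulus of the remaining factor is nonnegative and harmonic in the disc of radius $(1+\zeta_T)/2$, so Harnack's inequality applies to it.

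Take $\zeta_T=\zeta(T)$. On $[0,\zeta_T]$ the derivative $dz/d\zeta$ is bounded, and $\int_0^T\ln\zeta(t)^{-2d}\,dt\le Cd$. Equations (11) and (12) now prove Theorem 3. ∎

### E. Hartley entropy

Write $y=\ln(1/p_c)$.

**Corollary.** Under the hypothesis of Theorem 2, for $y\ge1$,

$$
\mathbb E\sup_{L,t,\Psi_0}S_H\le\frac{\ln y}{2-\eta}+C .
$$

Take any of the three choices of couplings, and start from the Néel state or from independent fair occupations. Then, almost surely as $p_c\to0$,

$$
\Big(\frac12-o(1)\Big)\ln y\ \le\ \sup_{L,t}S_H\ \le\ \Big(\frac1{2-\eta}+o(1)\Big)\ln y .\tag{13}
$$

The lower bound does not require LC($a$). For weak links, $\sup_{L,t}S_H/\ln y\to\frac12$ almost surely, with no hypothesis.

*Proof.* By Theorem 2, $p(n,t)>p_c$ requires $|n|\le\max\{n_0,y^{1/(2-\eta)}\}$. This gives both upper bounds.

For the lower bound, the initial state almost surely satisfies the condition of Theorem 3 for all $n$, with some finite $K$. For all three choices of couplings, $\mathbb E|\ln J_j|^q<\infty$ for every $0<q<1$. By the Marcinkiewicz–Zygmund strong law, the bound in Theorem 3 is then at most $Cn^{2+\epsilon}$ for any $\epsilon>0$, with a sample-dependent $C$.

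Let $n_*=\lfloor y^{1/2-\epsilon}\rfloor$ and $L\ge Kn_*$. For each $1\le n\le n_*$, Markov's inequality shows that $p(n,t)\le p_c$ on at most a fraction $Cy^{-\epsilon}$ of $[0,T]$. Outside a fraction $2Cy^{-\epsilon}$ of these times, at least $n_*/2$ values of $n$ are therefore counted in $S_H$. This proves Eq. (13). For weak links, $\eta$ is arbitrary. ∎

The upper bounds also cover the truncated and renormalized Rényi entropies computed in Ref. [8], since these never exceed $S_H$.

## V. Conclusions

A sufficiently narrow logarithmic light cone bounds the number entropy and stops the advance of the tail of $p(n,t)$. The width of the distribution at level $p_c$ never exceeds order $[\ln(1/p_c)]^{1/(2-\eta)}$. It therefore cannot keep growing as a power of $\ln t$, as proposed in Ref. [8]. If $S_N$ were unbounded at every $D$, LC(8) would have to fail at every $D$. Signals would then have to cross $\ell$ sites within a time $e^{8\ell}$ in a non-negligible fraction of samples, however strong the disorder.

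Conversely, a width $[\ln(1/p_c)]^{1/2-o(1)}$ is reached within any fixed time window, at any disorder and even for $V=0$. For small cutoffs, $S_H>\ln3$ is thus no evidence of delocalization.

We have not proved LC($a$) for uniform couplings, so for the model of Ref. [8] the upper bounds remain conditional. Our thresholds on $a$ are large, and we make no claim that they are met at the simulated disorder strengths. A long transient growth of $S_N$ or $S_H$ is compatible with our results. It also remains open whether $\eta$ can be set to zero at fixed $a$.

## Appendix A: Validity of the light-cone hypothesis

*Weak links.* For large $\ell$, a segment contains a bond with $J_j<e^{-3a\ell}$, except with probability at most $\exp[-(\ln\ell)^2/(6a)]$. Removing that bond disconnects the two ends. Duhamel's formula gives $\|[A(t),A']\|\le4g|t|e^{-3a\ell}$, so LC($a$) holds for every $a$. Heavy-tailed bonds were used to avoid LLA in an Ising chain in Ref. [5].

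*Box couplings.* Reference [4] treats

$$
H'=\sum_xh_xZ_x+\sum_I\gamma^{|I|}\xi_IW_I .
$$

Here $Z_x$ is a Pauli matrix, and $h_x,\xi_I$ are independent and uniform in $[0,1]$. The $W_I$ are fixed Hermitian operators on intervals, with $\|W_I\|\le1$. LLA means that, for every interval $I$ and every $\epsilon>0$, the smallest level spacing of $H_I'$ is below $\epsilon$ with probability at most $C_0^{|I|}\epsilon^\nu$.

Theorem 1 and Corollary 1 of Ref. [4] provide positive constants $\gamma_0,c,c',\alpha,C$, determined by $C_0$ and $\nu$. If $\gamma<\gamma_0$ and LLA holds, there are a unitary $U$ and a random set of sites $\mathcal R$ with the following properties.

1. For every interval $I$, $\mathbb P(|I\cap\mathcal R|\ge|I|/2)\le\gamma^{c'|I|^\alpha}$.
2. For an operator $O$ on site $x$, $U^\dagger OU=\sum_{I\ni x}O_I$, with $O_I$ supported in the interval $I$ and $\sum_I\gamma^{-c|I\setminus(\mathcal R\cup\{x\})|}\|O_I\|\le C\|O\|$.
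3. $U^\dagger H'U$ is a sum of diagonal terms. These are on-site terms, terms supported on components of $\mathcal R$, and terms $\Phi_I$ on intervals $I\not\subseteq\mathcal R$ with $\sup_x\sum_{I\ni x}\gamma^{-c|I|}\|\Phi_I\|\le C$.

With $n_j=(1-Z_j)/2$, the operator $\frac2D\big(H+\frac D4\sum_jZ_j\big)$ has this form up to a constant, with $\gamma^2=2g/D$. The added term commutes with $H$ and generates on-site rotations, so it does not affect slowness. Assume LLA for this operator, with $C_0\ge1$ and $\nu$ independent of $D$.

We follow the standard derivation of a light cone from l-bits [20]. Divide a long segment into thirds. By property 1, $\mathcal R$ fills less than half of each, except with stretched-exponentially small probability. By property 2, $U^\dagger AU$ and $U^\dagger A'U$ are then supported in the first and last third, up to errors $C\gamma^{c\ell/8}$.

A diagonal term that meets both outer thirds contains the middle one, so it is not supported in $\mathcal R$. By property 3, these terms have total norm at most $C\gamma^{c\ell/8}$. The remaining terms commute with one another and cannot spread an operator from the first third into the last. Hence

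$$
\|[A(t),A']\|\le C(1+D|t|)\,\gamma^{c\ell/8}.
$$

This gives LC($a$) with $a=\frac c{40}\ln(D/2g)$. Theorem 2 therefore holds at large $D$ with $\eta=O(1/\ln\ln D)$.

## Appendix B: Saturation values

For box couplings with LLA and large $D$, both bounds also hold for the saturated distribution. Take an initial state as in the Corollary, and let $\bar p_L(n)$ be the infinite-time average of $p(n,t)$ in $\Lambda_L$. We show that, almost surely, $\bar p(n)=\lim_{L\to\infty}\bar p_L(n)$ exists and

$$
e^{-Cn^2\ln n}\le\bar p(n)\le e^{-n^{2-\eta}}\qquad(n\text{ large}),\tag{14}
$$

with a sample-dependent $C$.

Put $\chi=(2\ln C_0+1)/\nu$, and take $D$ so large that $a\ge3\chi+15$. By LLA and the Borel–Cantelli lemma, for all large $\ell$ the spacings of $H_\ell$ within each particle-number sector are at least $e^{-\chi\ell}$.

Expanding in eigenvectors, the average of $p(n,t)$ over $[0,T]$ then differs from $\bar p_\ell(n)$ by at most $2\cdot4^\ell e^{\chi\ell}/T$. Choose $T=e^{a\ell/3}$ and compare neighboring sizes using Eq. (4). This gives

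$$
|\bar p_{\ell+1}(n)-\bar p_\ell(n)|\le Ce^{-3\ell},
$$

uniformly in $n$. The limit therefore exists, and Theorem 2 gives the upper bound in Eq. (14).

For the lower bound, Cauchy–Schwarz in the eigenbasis gives $p(n,t)\le4^\ell\bar p_\ell(n)$ in $\Lambda_\ell$ at every time. Choose $\ell=\lceil Cn^2\ln n\rceil$ with $C$ large. By Theorem 3 and the strong law for $|\ln J_j|$, there is a $t\le1$ with $p(n,t)\ge e^{-\ell}$. Thus

$$
\bar p(n)\ge(4e)^{-\ell}-Ce^{-3\ell}\ge e^{-3\ell}
$$

for large $n$, because $4e<e^3$. This proves Eq. (14). The Hartley entropy of $\bar p$ consequently obeys the same two bounds as in Eq. (13).
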